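# Delocalization without tuned rates in asymmetric exclusion processes competing for finite pools of resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two asymmetric exclusion processes (TASEP) joined antiparallelly by two finite reservoirs were recently found, by mean-field theory and simulation, to carry delocalized domain walls over an extended region of a symmetric parameter plane [Pal, Roy and Basu, arXiv:2509.23983]. We study the stochastic model itself, with all boundary rates independent. We prove its phase diagram, and that of a ring with any number of lanes. The pair of walls turns out to be confined to a hypersurface. We then establish delocalization on *open* sets of the full parameter space. Inside the maximal current phase, the reservoir populations fluctuate by amounts of the order of the system size $L$. On the time scale $L^{5/2}$ they converge to a reflected Brownian motion with a uniform law, whose variance per unit time is $3\sqrt{2\pi}/32$ for all parameter values. A third lane attached to one reservoir converts this motion into a delocalized domain wall that survives independent changes of all six boundary rates and of the filling.

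## I. INTRODUCTION

The totally asymmetric simple exclusion process (TASEP) is the standard example of a driven system whose bulk state is selected by its boundaries [1–3]. Particles enter a lattice at one end, hop forward subject to exclusion, and leave at the other end. The entry and exit rates select a low-density (LD), high-density (HD) or maximal current (MC) phase. When the two rates are equal and below $1/2$, an LD and an HD domain meet at a domain wall (DW) that wanders over the lattice. Such a delocalized domain wall (DDW) produces number fluctuations proportional to the system size.

DDWs in other geometries usually rest on a similar equality. On a ring they are found when two point defects [4] or several slowest segments [5] are equally strong. Phase coexistence also occurs in two identical parallel chains placed between two MC chains [6].

A separate class of models couples TASEPs to finite reservoirs, as a description of ribosomes or vehicles in limited supply [7–9]. Lanes with identical rates that share one reservoir can carry anticorrelated DDWs [8]. Haldar, Roy, Frey and Basu [10] introduced a model with two lanes, two reservoirs and five parameters: entry rates $\alpha_1,\alpha_2$, exit rates $\beta_1,\beta_2$ and a filling factor $\mu$. They treated the case $\alpha_1=\beta_2$, $\alpha_2=\beta_1$. Pal, Roy and Basu [11] treated $\alpha_1=\alpha_2$, $\beta_1=\beta_2$, and found a pair of DDWs in an extended region of the resulting plane. Both works use mean-field theory (MFT) and simulations, and both note that MFT only bounds the reservoir populations in the MC phase. From time averages, Ref. [11] concludes that the two reservoirs are equally populated in every phase.

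Rigorous results are available for asymmetric exclusion with fixed boundary rates [12–14] and for symmetric dynamics with a finite reservoir [15]. We know of none for the model of Refs. [10,11].

In this article we ask whether delocalization survives when no relation is imposed among the boundary rates. We obtain three results, without a mean-field approximation.

1. We determine the phase diagram for all five parameters, and for rings of any number of lanes. The phase boundaries of Ref. [11] are exact, but its pair of walls requires $1/\alpha_1+1/\beta_2=1/\alpha_2+1/\beta_1$.
2. The same model has a delocalized phase on an open set of all five parameters. It is the MC phase, and the delocalized quantity is the reservoir population. We find its limiting law and dynamics.
3. With one more lane, a DDW exists on an open set of all the parameters.

That mass between two MC segments is left undetermined by MFT is already visible in Refs. [5,6,10,11]. Here we determine what it does. Our tools are the monotone coupling of height functions and its envelope property [16], ideas from the large-time theory of Hamilton–Jacobi equations [17,18], and the exact current variance of Derrida, Evans and Mallick [19].

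Section II defines the model and Sec. III sets up the framework that replaces MFT. Section IV states the results. Section V derives the steady state densities, and Sec. VI proves delocalization. Section VII discusses the phase boundaries, and Sec. VIII concludes. Two technical proofs are given in the Appendices.

## II. THE MODEL

We write the model of Ref. [10] for a ring of $M\ge1$ lanes $T_i$ and reservoirs $R_i$, with $i$ taken modulo $M$. Lane $T_i$ has $L_i=\ell_iL$ sites and leads from $R_i$ to $R_{i+1}$; integer parts are omitted throughout. Reservoir $R_i$ holds $N_i\le L$ particles, and $u_i=N_i/L$. Time is continuous, and the rules are as follows.

1. A particle hops to the next site of its lane at rate 1, if that site is empty.
2. A particle enters the first site of $T_i$ from $R_i$ at rate $a_i=\alpha_iu_i$, if that site is empty.
3. A particle on the last site of $T_i$ moves to $R_{i+1}$ at rate $b_i=\beta_i(1-u_{i+1})$.

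All $\alpha_i,\beta_i$ are positive. The total particle number $N_0$ is conserved. We take $L\to\infty$ with $N_0/L\to m$, where $0<m<\ell+M$ and $\ell=\sum_i\ell_i$.

The *two-lane model* of Refs. [10,11] has $M=2$, $\ell_1=\ell_2=1$ and $m=2\mu$. The *three-lane model* adds to it a lane $T_3$ of $\lambda L$ sites with both ends attached to $R_1$. Its entry and exit rates are $\alpha_3u_1$ and $\beta_3(1-u_1)$, and $m$ then includes the particles on $T_3$.

An event has *overwhelming probability* if its complement has probability $o(L^{-k})$ for every $k$.

## III. HEIGHT FUNCTIONS AND MACROSCOPIC EVOLUTION

### A. Comparison and concentration

Label the bonds of $T_i$ by $j=0,\dots,L_i$, from entry to exit. Assign integer heights $h^i_j$ so that the occupation numbers are

$$n^i_j=h^i_{j-1}-h^i_j,\qquad N_i=h^{i-1}_{L_{i-1}}-h^i_0+N_0\,\delta_{i1}.\tag{1}$$

The heights are fixed up to a common constant. A jump raises the height of the crossed bond by one.

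Let $\Lambda\ge1$ bound all the rates that occur below. Give each bulk bond a Poisson clock of rate 1. When it rings,

$$h_j\to\min(h_{j-1},\,h_{j+1}+1).\tag{2}$$

Give each boundary bond a clock of rate $\Lambda$ with marks uniform in $[0,\Lambda]$. A jump allowed by exclusion is made if the mark is below the current rate.

By a *monotone system* we mean either an open TASEP with constant rates, or a ring with finite reservoirs in which $a_i$ is a nondecreasing Lipschitz function of $u_i$ and $b_i$ a nonincreasing Lipschitz function of $u_{i+1}$. The rings of Sec. II are monotone.

Run two copies of a monotone system with the same clocks. If $h\le h'$ and $h_j=h'_j$, then by Eq. (1) any jump of $h$ at $j$ is also made by $h'$. The order is therefore preserved. Since constants can be added to heights, the sup norm $\|h-h'\|$ never increases. The same argument applies to single lanes, whatever they are attached to:

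**(C)** *If the boundary rates of a lane $h$ stay at or below those of a lane $h'$ with the same clocks, then $\max_j(h_j-h'_j)$ does not increase.*

**Lemma 1.** In a monotone system with a given initial state, every bond $k$ satisfies

$$\mathbb P\big(|h_k(t)-\mathbb Eh_k(t)|\ge y\big)\le2\exp\Big(-\frac{y^2}{2\Lambda t+2y/3}\Big).\tag{3}$$

*Proof.* Let $\Phi_\tau(h)$ be the mean of $h_k(\tau)$ starting from $h$. Let $\nabla_j\Phi_\tau$ be its change under a jump at $j$, which has rate $\gamma_j$. Order preservation gives $0\le\nabla_j\Phi_\tau\le1$. By the backward equation,

$$\sum_j\gamma_j(\nabla_j\Phi_\tau)^2\le\sum_j\gamma_j\nabla_j\Phi_\tau=\partial_\tau\Phi_\tau\le\Lambda .$$

The martingale $\Phi_{t-s}(h(s))$, $0\le s\le t$, thus has jumps at most 1 and predictable quadratic variation at most $\Lambda t$. Equation (3) is Bernstein's inequality for such martingales [20]. ∎

### B. Known results for the open TASEP

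Put $F(\rho)=\rho(1-\rho)$ and $G(a)=F(\min\{a,1/2\})$. Let $J_n(a,b)$ be the stationary current of an open TASEP with $n$ sites and constant rates $a,b$. We use four known facts.

(a) For $a=\rho$, $b=1-\rho$, the product measure of density $\rho$ is stationary, with current $F(\rho)$ [2]. We call this process a *Bernoulli lane*.

(b) $J_n(a,1)=J_n(1,a)\to G(a)$ as $n\to\infty$ [2].

(c) For every fixed $p>1/2$,

$$J_n(p,p)=\frac14+\frac{3}{8n}+O(n^{-2}).\tag{4}$$

Indeed $J_n=Z_{n-1}/Z_n$ with $\sum_nZ_nx^n=[2p/(2p-1+\sqrt{1-4x})]^2$ [2,3]. For $p>1/2$ the only singularity is the branch point $x=1/4$. Hence $Z_n=C4^nn^{-3/2}[1+C'/n+O(n^{-2})]$ with $C>0$, which gives Eq. (4).

(d) For $a=b=1$, the variance of the number of entries up to time $t$, divided by $t$, tends to [19]

$$\Delta_n=\frac{3\,(4n+1)!\,[n!\,(n+2)!]^2}{2\,[(2n+1)!]^3\,(2n+3)!}\simeq\frac{3\sqrt{2\pi}}{64}\,n^{-1/2};\tag{5}$$

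see also Eq. (12) of Ref. [21].

### C. Macroscopic evolution

A *profile* $\phi$ consists of Lipschitz functions $\phi_i$ on the disjoint intervals $[0,\ell_i]$. Its densities $\rho_i=-\phi_i'$ lie in $[0,1]$, and its populations

$$u_i=\phi_{i-1}(\ell_{i-1})-\phi_i(0)+m\,\delta_{i1}$$

lie within the reservoir capacities. Profiles are the limits of $h/L$ with $x=j/L$. Modulo constants they form a compact set in the sup norm.

**Lemma 2.** For a monotone system, every sequence $L\to\infty$ has a subsequence with the following property. There is a semigroup $S_t$ on profiles, nonexpansive and commuting with constants, such that $h(0)/L\to\phi_0$ implies $h(tL)/L\to S_t\phi_0$. The convergence is in mean and in probability, locally uniformly in $t$. Each orbit $\phi(\cdot,t)=S_t\phi_0$ is Lipschitz and satisfies, almost everywhere,

$$\partial_t\phi=F(\rho),\tag{6}$$

$$\partial_t\phi_i(0,t)\le G(a_i),\qquad\partial_t\phi_i(\ell_i,t)\le G(b_i).\tag{7}$$

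Moreover, let $0<q\le1/2$ and $\kappa_q(y)=\max\{qy,(1-q)y\}$. Let $x$ lie in a lane, and suppose that the rate at each end of that lane within distance $2\delta$ of $x$ is at least $q$ during $[t-\delta,t]$. Then, with $y$ in the same lane,

$$\phi(x,t)\ge F(q)\delta+\min_{|y-x|\le2\delta}\big[\phi(y,t-\delta)+\kappa_q(y-x)\big].\tag{8}$$

The proof is in Appendix A. We will not need uniqueness of $S_t$.

Call a profile *$q$-admissible at $x$* if its density lies in $[q,1-q]$ near $x$ and, when $x$ is an end of a lane, its boundary rate there is at least $q$. Call it *$q$-admissible* if this holds at every point.

**Lemma 3.** Let $\phi$ be an orbit, $\psi$ a fixed profile, and $\omega(t)=\min_x[\phi(x,t)-\psi(x)]$, the minimum being over all lanes. For almost every $t$, if $\psi$ is $q$-admissible at some minimizer, then $\dot\omega(t)\ge F(q)$.

*Proof.* Let $x$ be such a minimizer. If $x$ is the entry of $T_i$, minimality shows that $u_i$ is at least as large in $\phi$ as in $\psi$. Hence $a_i(t)\ge q$. Likewise $b_i(t)\ge q$ if $x$ is the exit. The rates are Lipschitz in time, so for small $\delta$ Eq. (8) applies with $q'=q-C\delta$. Admissibility gives $\psi(y)+\kappa_{q'}(y-x)\ge\psi(x)$ near $x$. Therefore $\omega(t)\ge\omega(t-\delta)+F(q')\delta$. Let $\delta\to0$. ∎

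## IV. PHASE DIAGRAM AND DELOCALIZED PHASES

For the ring of Sec. II define

$$c_i=\Big(\frac1{\alpha_i}+\frac1{\beta_{i-1}}\Big)^{-1},\qquad r_-=\frac{m}{\ell+\sum_i1/\alpha_i},\qquad r_+=\frac{\ell+M-m}{\ell+\sum_i1/\beta_i},\tag{9}$$

and

$$r=\min\{\tfrac12,\ r_-,\ r_+,\ c_1,\dots,c_M\},\qquad J=r(1-r).\tag{10}$$

The *low* and *high* values of a density are $r$ and $1-r$. Those of $u_i$ are $r/\alpha_i$ and $1-r/\beta_{i-1}$. Let $\mathcal S$ be the following set of profiles of mass $m$.

- **LD:** If $r=r_-<1/2$, all densities and populations are low.
- **HD:** If $r=r_+<1/2$, all are high.
- **MC:** If $r=1/2$, all densities equal $1/2$, and each $u_i$ lies between its low and high values.
- **DW phases:** In the remaining case, call $R_i$ a *bottleneck* if $c_i=r$. Its population equals its low value, which is also its high value. Going downstream from one bottleneck to the next, everything is low up to some point and high beyond it. The switch is either a wall in a lane or a reservoir of intermediate population.

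**Theorem 1.** Let $t_L/L\to\infty$ and $\epsilon>0$. With overwhelming probability, uniformly in the initial state, $h(t_L)/L$ is within $\epsilon$ of $\mathcal S$. In particular this holds in the steady state. The steady state current tends to $J$.

Consider now the two-lane model in its MC phase. There $u_2=2\mu-1-u_1$, and $u_1$ ranges over the interval with ends

$$z_-=\max\Big\{\frac1{2\alpha_1},\,2\mu-2+\frac1{2\beta_1}\Big\},\qquad z_+=\min\Big\{1-\frac1{2\beta_2},\,2\mu-1-\frac1{2\alpha_2}\Big\}.\tag{11}$$

The width $w=z_+-z_-$ is positive exactly when $c_1,c_2,r_-,r_+$ all exceed $1/2$. This is an open condition on the five parameters.

**Theorem 2.** Let the two-lane model be in its steady state, with $w>0$. Then $z_L(s)=N_1(sL^{5/2})/L$ converges in law, as a process, to the stationary Brownian motion reflected in $[z_-,z_+]$, with zero drift and variance per unit time

$$\sigma^2=\frac{3\sqrt{2\pi}}{32}.\tag{12}$$

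In particular, $N_1/L$ becomes uniformly distributed on $[z_-,z_+]$.

Expanding in the cosine modes of the interval gives the limiting correlation function,

$$\mathrm{Cov}\big(z_L(0),z_L(s)\big)\to\frac{8w^2}{\pi^4}\sum_{k=1,3,5,\dots}\frac{e^{-k^2s/\tau}}{k^4},\qquad\tau=\frac{2w^2}{\pi^2\sigma^2}\approx0.86\,w^2.\tag{13}$$

For the three-lane model put $c_3=(1/\alpha_3+1/\beta_3)^{-1}$, and replace Eq. (11) by

$$z_-=m-2+\frac1{2\beta_1},\qquad z_+=m-1-\frac1{2\alpha_2}.\tag{14}$$

Let $z_L(s)$ now be the total content of $R_1$ and $T_3$ at time $sL^{5/2}$, divided by $L$.

**Theorem 3.** Let the three-lane model be in its steady state, with

$$\max\Big\{\lambda+\frac1{2\alpha_1},\,\frac{c_3}{\alpha_3}+\lambda c_3\Big\}<z_-<z_+<\min\Big\{1-\frac1{2\beta_2},\,\frac{c_3}{\alpha_3}+\lambda(1-c_3)\Big\}.\tag{15}$$

Then $z_L$ converges to the process of Theorem 2 on this interval. At each time, the heights of $T_3$ agree, up to $o(L)$ in probability, with a single wall between the densities $c_3$ and $1-c_3$. The wall lies at the fraction

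$$x_w=\frac{c_3/\alpha_3+\lambda(1-c_3)-z_L}{\lambda(1-2c_3)}\tag{16}$$

of the lane. Its position is therefore asymptotically uniform on an interval of positive length.

The inequalities (15) define an open set in the space of the six rates, $m$ and $\lambda$. This set is not empty. Take $\lambda=1/2$, $m=9/4$ and the six distinct rates

$$(\alpha_1,\alpha_2,\alpha_3)=(5,\tfrac43,\tfrac15),\qquad(\beta_1,\beta_2,\beta_3)=(\tfrac54,10,\tfrac14).$$

Then (15) reads $\frac{11}{18}<\frac{13}{20}<\frac78<\frac{19}{20}$. The wall separates the densities $1/9$ and $8/9$, and $x_w$ is uniform on $[9/28,9/10]$.

## V. STEADY STATE DENSITIES

We now prove Theorem 1. Fix any semigroup from Lemma 2 and write $\bar\phi=\phi-Jt$. It suffices to show:

**(∗)** *For every orbit, $\bar\phi(\cdot,t)$ converges as $t\to\infty$ to an element of $\mathcal S$.*

To see this, note that the convergence is then uniform in $\phi_0$, by compactness and nonexpansiveness. Choose $K$ so that every orbit is within $\epsilon$ of its limit at time $K$. For large $L$ in the subsequence, $\mathbb Eh(KL)/L$ is then within $2\epsilon$ of $\mathcal S$ for every initial state. By Lemma 1 and a union bound over the bonds, $h(KL)/L$ is within $3\epsilon$, except with exponentially small probability.

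Apply this to the last $KL$ units of time before $t_L$. Every sequence of sizes has such a subsequence, so the first assertion of Theorem 1 follows. Since $\|S_K\phi_0-\phi_0-JK\|$ is bounded uniformly in $K$ and $\phi_0$, the current tends to $J$.

An $r$-admissible profile always exists. Indeed, $r\le c_i$ says that the low value of $u_i$ does not exceed its high value, and $r\le r_\pm$ says that $m$ lies between the all-low and all-high masses. By Lemma 3, *$\bar\phi$ is bounded below*.

### A. LD and HD phases

Let $r<1/2$ and $v=1-2r$. The function $\Psi(a)=J+v(a-r)-G(a)$ is nonnegative and vanishes only at $a=r$. Equations (6) and (7) become

$$\partial_t\bar\phi=v(\rho-r)-(\rho-r)^2=v(1-r-\rho)-(1-r-\rho)^2,\tag{17}$$

$$\partial_t\bar\phi_i(0,t)\le v(a_i-r)-\Psi(a_i),\qquad\partial_t\bar\phi_i(\ell_i,t)\le v(b_i-r)-\Psi(b_i).\tag{18}$$

For $r=r_-$, put $Y=\sum_i\big[\int\bar\phi_i\,dx+\bar\phi_i(0,t)/\alpha_i\big]$. In $\dot Y$, the terms proportional to $v$ add up to $v[m-r(\ell+\sum_i1/\alpha_i)]=0$. Hence

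$$\dot Y\le-\sum_i\Big[\int(\rho_i-r)^2dx+\frac{\Psi(a_i)}{\alpha_i}\Big].\tag{19}$$

Heights at different points differ by a bounded amount. Since $Y$ does not increase, $\bar\phi$ is also bounded above, and $Y$ converges.

Choose $t_n\to\infty$ so that $\bar\phi(\cdot,t_n+t)$ converges locally uniformly to a function $g(\cdot,t)$. It is bounded and defined for all real $t$, and $g+Jt$ is an orbit. We call $g$ a *limit orbit*. Along it $Y$ is constant, so Eq. (19) forces $\rho_i=a_i=r$. Thus $g$ is the all-low profile, and it is independent of time because $Y$ is. It is a fixed point of $S_t-Jt$ that $\bar\phi$ approaches arbitrarily closely, and nonexpansiveness gives (∗).

For $r=r_+$, use $Y=\sum_i\big[\int\bar\phi_i\,dx+\bar\phi_i(\ell_i,t)/\beta_i\big]$ with the second forms in Eqs. (17) and (18). The linear terms add up to $v[\ell+M-m-r(\ell+\sum_i1/\beta_i)]=0$, and the same argument gives the all-high profile.

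### B. MC phase

Here $J=1/4$. We treat any monotone system that has a $\frac12$-admissible profile.

By Eq. (6), $\bar\phi$ does not increase in time. By Lemma 3, it stays above every $\frac12$-admissible profile that lies below $\phi_0$. It therefore converges uniformly, and the limit is a fixed point of $S_t-t/4$. For such a fixed point, Eq. (6) forces $\rho=1/2$, and Eq. (7) forces all boundary rates to be at least $1/2$. We conclude that

$$\bar\phi(\cdot,t)\to\text{the largest }\tfrac12\text{-admissible profile below }\phi_0.\tag{20}$$

This proves (∗) in the MC phase.

Define the *roughness* of a lane by $|h|_*=\max_j|h_j-h_0+j/2|$. The argument just given also covers an open TASEP with $a=b=p>1/2$. In its steady state, $|h|_*\le\epsilon L$ with overwhelming probability.

### C. Domain wall phases

Now $r<\min\{1/2,r_-,r_+\}$. For each bottleneck $R_i$ put

$$Y_i=\frac{\bar\phi_i(0,t)}{\alpha_i}+\frac{\bar\phi_{i-1}(\ell_{i-1},t)}{\beta_{i-1}}.$$

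The linear terms in Eq. (18) add up to $v(1-r/c_i)=0$, so $\dot Y_i\le-\Psi(a_i)/\alpha_i$. As in Sec. V A, we obtain a bounded limit orbit $g$ along which each $Y_i$ is constant and $u_i=r/\alpha_i$. Hence $g$ is independent of time on the set $A$ of lane ends that adjoin bottlenecks.

Consider the stretch from one bottleneck to the next. Let $\phi^{\rm lo}$ be the all-low height function that agrees with $g$ at the upstream end. Let $\phi^{\rm hi}$ be the all-high one that agrees with $g$ at the downstream end. Put $\phi^*=\min(\phi^{\rm lo},\phi^{\rm hi})$ on each stretch. We show that $g=\phi^*$.

*Upper bound.* Let $H(x)=\sup_tg(x,t)$. By Eq. (17), $(\partial_t+v\partial_x)(g+rx)\le0$. Hence $H(y)\le H(x)-r(y-x)$ for $x<y$ in one lane. At a reservoir, Eq. (18) gives

$$\partial_tg_i(0,t)\le v\alpha_i\,[B_i-g_i(0,t)],\qquad B_i=H_{i-1}(\ell_{i-1})+m\,\delta_{i1}-r/\alpha_i .$$

Since $g$ is bounded as $t\to-\infty$, this implies $H_i(0)\le B_i$. Proceeding downstream, we get $H\le\phi^{\rm lo}$. The second forms of Eqs. (17) and (18), used in the upstream direction, give $H\le\phi^{\rm hi}$.

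Thus $g\le\phi^*$, with equality on $A$. The difference $\phi^{\rm lo}-\phi^{\rm hi}$ increases downstream, so $\phi^*$ is first low and then high. Therefore $\phi^*\in\mathcal S$.

*Lower bound.* The mass $m$ lies strictly between the all-low and all-high masses. So there is a profile $\psi$ of mass $m$ in which every density and population is the same strict convex combination of its low and high values. Shift it so that $\psi\le\phi^*$. For $0<\theta<1$, the profile $\psi_\theta=(1-\theta)\phi^*+\theta\psi$ is $q$-admissible outside $A$, for some $q>r$.

Let $\omega(t)=\min_x(g-\psi_\theta)$. On $A$ we have $g\ge\psi_\theta$, so whenever $\omega<0$ the minimum is attained outside $A$. Lemma 3 then gives $\dot\omega\ge F(q)-J>0$. If $\omega$ were negative at some time, it would tend to $-\infty$ as $t\to-\infty$, although $g$ is bounded. Hence $g\ge\psi_\theta$, and $\theta\to0$ gives $g=\phi^*$.

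As before, $\phi^*$ is a fixed point and (∗) follows. This completes the proof of Theorem 1. ∎

## VI. DELOCALIZATION AT MAXIMAL CURRENT

Equations (4) and (5) suggest the mechanism. A change of boundary rates inside the MC phase alters the current by $O(L^{-2})$, which moves only $O(L^{1/2})$ particles in a time $L^{5/2}$. Current noise moves of order $L$ particles in the same time. We now turn this into a proof.

### A. Reservoir populations

We treat both models together. Put $X=h^2_L-h^1_0+N_0$, so that $z_L(s)=X(sL^{5/2})/L$. Fix $s_0>0$ and let $T=s_0L^{5/2}$. Below, error terms $o(L)$ and $o(1)$ are in probability and uniform over $[0,T]$.

*Step 1: confinement.* We claim that in the steady state, with overwhelming probability, $T_1$ and $T_2$ have roughness at most $\epsilon L$ and $X/L$ is within $\epsilon$ of $[z_-,z_+]$. For two lanes this is Theorem 1.

The three-lane model is not a monotone system, so we enclose it between two that are. Regard $R_1$ and $T_3$ as one reservoir of content $z=X/L\in[0,1+\lambda]$. Since $z-\lambda\le u_1\le z$,

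$$\alpha_1(z-\lambda)_+\le a_1\le\alpha_1z,\qquad\beta_2(1-z)_+\le b_2\le\beta_2(1+\lambda-z).\tag{21}$$

The lower bounds define a slow monotone ring of two lanes, and the upper bounds define a fast one. Start both from the actual heights of $T_1,T_2$ and use the same clocks. By the argument of Sec. III A, the actual heights stay between those of the two rings.

In either ring, at density $1/2$, the rates at $R_2$ are at least $1/2$ exactly when $z\in[z_-,z_+]$. By (15), both lower bounds in (21) then exceed $1/2$. The two rings therefore have the same $\frac12$-admissible profiles, and hence the same limit (20). By the argument at the start of Sec. V, at a time $KL$ both are close to this common profile, shifted by $K/4$, with overwhelming probability. So is the actual system, and the claim follows.

The claim extends to all of $[0,T]$. A trajectory that visits a set $B$ must either leave it or end in it. In a steady state $\pi$, the expected number of jumps out of $B$ up to time $T$ is at most $CLT\pi(B)$, which tends to zero here. Thus throughout $[0,T]$ both lanes have roughness $o(L)$, and $z_L$ is within $o(1)$ of $[z_-,z_+]$.

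*Step 2: reference lanes.* For $1/2<p\le\Lambda$, let $\xi^{i,p}$ be an open TASEP with rates $(p,p)$, driven by the clocks of $T_i$. Start it in its steady state, independently of everything else, with $\xi^{i,p}_0(0)=0$. By Sec. V B and the preceding paragraph, its roughness is $o(L)$ throughout $[0,T]$. We claim that for each fixed $p$,

$$\xi_0^{i,p}(t)=\xi_0^{i,1}(t)+o(L).\tag{22}$$

Take $1/2<p<p'$. By (C), $d(t)=\min_j(\xi^{i,p'}_j-\xi^{i,p}_j)$ does not decrease. By Eq. (4),

$$\mathbb E[d(T)-d(0)]\le[J_L(p',p')-J_L(p,p)]\,T+\mathbb E|d(0)|=O(L^{1/2})+o(L).$$

Markov's inequality gives $d(t)=o(L)$ on $[0,T]$. Both lanes have roughness $o(L)$, so Eq. (22) follows.

*Step 3: the noise.* Put

$$W_L(s)=\frac{\xi^{2,1}_0(sL^{5/2})-\xi^{1,1}_0(sL^{5/2})}{L}.$$

The two terms are independent and identically distributed. Appendix B shows that each, after centering, converges to a Brownian motion of variance $\sigma^2/2$ per unit time. Hence $W_L$ converges to a Brownian motion of variance $\sigma^2$. It is independent of $z_L(0)$.

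*Step 4: reflection.* Compare $T_i$ with $\xi^{i,\Lambda}$, using (C), the roughness bounds and Eq. (22). Over any time interval, each height of $T_i$ grows by at most the increment of $\xi_0^{i,1}$, plus $o(L)$. If both rates of $T_i$ stay above a fixed $p>1/2$ during the interval, comparison with $\xi^{i,p}$ gives the matching lower bound.

Fix $\delta>0$, and recall that $u_2=m-1-z_L+o(1)$. By Eq. (11), or by Eqs. (14), (15) and (21), there is $p>1/2$ with the following property. Both rates of $T_1$ exceed $p$ when $z_L\ge z_-+\delta$, and both rates of $T_2$ exceed $p$ when $z_L\le z_+-\delta$. Therefore, for all $s<s'\le s_0$,

$$\begin{aligned}
z_L(s')-z_L(s)&\le W_L(s')-W_L(s)+o(1)&&\text{if }z_L\ge z_-+\delta\text{ on }[s,s'],\\
z_L(s')-z_L(s)&\ge W_L(s')-W_L(s)-o(1)&&\text{if }z_L\le z_+-\delta\text{ on }[s,s'].
\end{aligned}\tag{23}$$

Let $y_L=y_L(0)+W_L+k_--k_+$ be the Skorokhod reflection of $W_L$ in $[z_-,z_+]$, started at the point of this interval nearest to $z_L(0)$. Here $k_\pm$ are nondecreasing and grow only when $y_L=z_\pm$. The reflected path is a Lipschitz function of the free path in the sup norm [22].

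Suppose that $z_L(s')>y_L(s')+2\delta$, and let $s$ be the supremum of the earlier times at which this inequality fails. Jumps are $O(1/L)$, so $z_L(s)-y_L(s)\le2\delta+o(1)$. On $[s,s']$ we have $z_L\ge z_-+2\delta$ and, by Step 1, $y_L<z_+$. So $k_+$ is constant there, and Eq. (23) gives

$$y_L(s')-y_L(s)\ge W_L(s')-W_L(s)\ge z_L(s')-z_L(s)-o(1).$$

Hence $z_L-y_L\le2\delta+o(1)$ at all times. The second line of Eq. (23) bounds $y_L-z_L$ in the same way. Since $\delta$ is arbitrary, $\sup_{s\le s_0}|z_L-y_L|\to0$ in probability.

Along any subsequence on which $z_L(0)$ converges in law, $z_L$ thus converges to reflected Brownian motion. The limit is stationary because $z_L$ is. The only invariant law of this motion is the uniform one, so the whole sequence converges. This proves Theorem 2 and the first assertion of Theorem 3. ∎

For two lanes, linearity of the rates played no part in this proof. Theorem 2 holds with the same $\sigma^2$ for all strictly monotone Lipschitz rates. The interval is then the set of $u_1$ for which, with $u_2=2\mu-1-u_1$, all four rates are at least $1/2$. It must have positive length.

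### B. The domain wall

It remains to show that $T_3$ follows $z_L$. Since $z_L$ is bounded and has a continuous limit,

$$\delta_L=\frac1L\,\mathbb E\sup_{t\le L^2}|X(t)-X(0)|\to0 .$$

Put $t_L=L\min(L,\delta_L^{-1/2})$. Then $t_L/L\to\infty$ and $\delta_Lt_L=o(L)$.

Let $h$ be the heights of $T_3$. Let $h'$ be those of a one-lane ring ($M=1$) with the same initial state and clocks, and with total particle number frozen at $X(0)$.

The quantity $\max_j(h_j-h'_j)$ can grow only through a jump of $h$ alone, at a bond where the maximum is attained. By Eq. (2) this cannot happen in the bulk. If the maximum is at the entry, then $h$ holds at least as many particles as $h'$, so its entry rate exceeds that of $h'$ by at most $\Lambda|X(t)-X(0)|/L$. If it is at the exit, then $h$ holds at most as many, and the same bound holds for the exit rates. The roles of $h$ and $h'$ can be exchanged. Hence

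$$\mathbb E\|h(t_L)-h'(t_L)\|\le4\Lambda\delta_Lt_L=o(L).$$

Now apply Theorem 1 to $h'$. For masses $z$ in a neighborhood of $[z_-,z_+]$, condition (15) gives $c_3<\min\{1/2,r_-,r_+\}$. Then $\mathcal S$ consists of one profile, up to constants. It has $u_1=c_3/\alpha_3$ and a wall at the fraction $x_w$ fixed by

$$z=c_3/\alpha_3+\lambda\,[c_3x_w+(1-c_3)(1-x_w)].$$

This is Eq. (16). Theorem 1 holds for every convergent sequence of masses, so by compactness it applies to the random mass $X(0)/L$. Since $X(t_L)-X(0)=o(L)$, the assertion of Theorem 3 holds at time $t_L$. By stationarity it holds at every time. ∎

## VII. PHASE BOUNDARIES AND PHASE TRANSITIONS

We return to the two-lane model. The boundaries of the LD-LD, HD-HD and MC-MC phases are the surfaces on which the minimum in Eq. (10) passes from one entry to another.

In the DW phases, let $e=2\mu-r(2+1/\alpha_1+1/\alpha_2)$ be the mass in excess of the all-low profile. Suppose $c_1<c_2$, and put $\nu=1-r/c_2$. Then $R_1$ is the only bottleneck, and the excess accumulates behind it:

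| Range of $e$ | Phase of $T_1$-$T_2$ | Location of the switch |
|---|---|---|
| $0<e<v$ | LD-DW | wall in $T_2$ at $1-e/v$ |
| $v\le e\le v+\nu$ | LD-HD | $u_2=r/\alpha_2+e-v$ |
| $v+\nu<e<2v+\nu$ | DW-HD | wall in $T_1$ at $2-(e-\nu)/v$ |

For $c_2<c_1$ the labels are exchanged. In each case the profile is unique, so any wall is localized. For $\alpha_1=\beta_2$, $\alpha_2=\beta_1$, the first row reproduces the mean-field wall position of Ref. [10].

A pair of walls requires $c_1=c_2$, that is,

$$\frac1{\alpha_1}+\frac1{\beta_2}=\frac1{\alpha_2}+\frac1{\beta_1}.\tag{24}$$

Their positions then satisfy $x_w^{(1)}+x_w^{(2)}=2-e/v$. The symmetric plane of Ref. [11] lies inside this hypersurface, which explains why the DDW region is extended there. An arbitrarily small change of any one rate removes the delocalization in the limit $L\to\infty$. On crossing the hypersurface, the excess mass in $T_2$ jumps between $\min(e,v)$ and $\max(e-v,0)$. The DDW region of Ref. [11] is thus part of a surface of discontinuous transitions in the full model.

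For $\alpha_i=\alpha$ and $\beta_i=\beta$, Eq. (9) gives

$$r_-=\frac{\mu\alpha}{1+\alpha},\qquad r_+=\frac{(2-\mu)\beta}{1+\beta},\qquad c_1=c_2=\frac{\alpha\beta}{\alpha+\beta}.$$

This proves the bulk densities and the four phase boundaries of Ref. [11]. In the MC-MC phase, $(N_1-N_2)/L$ is asymptotically uniform on $[-w,w]$, with

$$w=\min\{2\mu-1-1/\alpha,\ 3-2\mu-1/\beta\}.\tag{25}$$

The width vanishes linearly at the boundaries with the LD-LD and HD-HD phases, and serves as an order parameter.

## VIII. CONCLUSION

We have proved the phase diagram of TASEP lanes on a ring of finite reservoirs, for arbitrary boundary rates. We have also found two forms of delocalization that need no relation among these rates. In the MC-MC phase the reservoir populations are delocalized, and a third lane turns this into a delocalized domain wall. Their correlation time, about $0.86\,w^2L^{5/2}$, is much longer than the mixing time of an isolated MC lane, which is $L^{3/2}$ up to a logarithm [23].

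These results agree with the equal time averages $\langle N_1\rangle=\langle N_2\rangle$ measured in Ref. [11]. They show, however, that the instantaneous imbalance is macroscopic. At $\alpha=\beta=2$ and $\mu=1$, for example, $N_1/L$ is uniform on $[1/4,3/4]$. Its relative fluctuation tends to $1/\sqrt{12}$.

Three limits of scope should be noted. First, Theorems 2 and 3 use the equal lengths and hopping rates of $T_1$ and $T_2$, which are part of the model of Refs. [10,11]. Second, Theorem 3 needs a branched geometry: by Theorem 1, a ring with generic rates has no DDW. We do not claim that condition (15) is necessary. Third, on the hypersurface (24) we have determined the set of possible wall positions, but not their distribution.

Natural extensions are the MC phase of longer rings, where several populations are free, and networks with several side lanes.

## Appendix A: Proof of Lemma 2

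*The semigroup.* The functions $\mathbb Eh(tL)/L$ are Lipschitz in $x$, in $t$ and in the initial heights, uniformly in $L$. Choose microscopic approximations to a countable dense set of profiles, and extract a diagonal subsequence along which these functions converge. The Lipschitz bound in the initial heights extends the convergence to all profiles and all approximating sequences. Call the limit $S_t$. Lemma 1 gives convergence in probability, which is locally uniform in $t$ because heights increase. The Markov property gives $S_{t+s}=S_tS_s$.

By fact (a), Lemma 1 and nonexpansiveness, the rescaled heights of a Bernoulli lane converge to $\text{const}-\rho x+F(\rho)t$.

*Locality.* Consider two lanes with common clocks. A violation of their order can arise at a bulk bond only when its clock rings and a neighboring bond already violates it. The same holds at a boundary bond whose rates are correctly ordered. With probability tending to one, no chain of successive rings covers $\frac32\delta L$ bulk bonds and reaches a given bond within time $\delta L$. To order the heights at $x$ after that time, it therefore suffices to order the initial heights and the boundary rates within distance $\frac32\delta$ of $x$.

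*Equation (6).* Let $(x,t)$ be an interior point where $\phi$ is differentiable, with density $\rho$. On $|y-x|\le2\delta$, the profile $\phi(\cdot,t)$ is within $o(\delta)$ of a line of slope $-\rho$. Local comparison from above and below with a Bernoulli lane gives $\phi(x,t+\delta)=\phi(x,t)+F(\rho)\delta+o(\delta)$.

*Equation (7).* Suppose $a_i<a$ during $[t,t+\delta]$. Compare the first $k$ sites of $T_i$ with an open TASEP of $k$ sites and rates $(a,1)$, whose exit uses the clock of bond $k$. If they start from the same heights, the short lane stays above. The ergodic theorem for this finite chain gives

$$\phi_i(0,t+\delta)-\phi_i(0,t)\le J_k(a,1)\,\delta .$$

Let $k\to\infty$ and use fact (b). Then let $\delta\to0$ and $a\downarrow a_i(t)$. For the exit, use the last $k$ sites and rates $(1,b)$.

*Equation (8).* By continuity we may assume that $x$ is interior, that $q<1/2$, and that the relevant rates strictly exceed $q$. The margin between $\frac32\delta$ and $2\delta$ allows the small shift of $x$. Let $B$ be the minimum in Eq. (8).

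At time $(t-\delta)L$, start Bernoulli lanes $\xi$ and $\zeta$ of densities $q$ and $1-q$, both with height $(B-\epsilon)L$ at $x$. The following statements hold with probability tending to one. Initially $\min(\xi,\zeta)\le h$ within distance $2\delta$ of $x$. Both lanes grow at rate $F(q)$, so throughout the interval $\xi<\zeta$ near the entry and $\zeta<\xi$ near the exit.

The rule (2) commutes with minima, which is the envelope property [16]. Hence $\min(\xi,\zeta)$ evolves as an open TASEP with the entry rate of $\xi$ and the exit rate of $\zeta$. Both equal $q$. Local comparison gives $\phi(x,t)\ge B-\epsilon+F(q)\delta$, and $\epsilon$ is arbitrary. ∎

## Appendix B: Brownian limit of the integrated current

Let $\xi$ be the open TASEP with $L$ sites and $a=b=1$. Start it in its steady state $\pi$ with $\xi_0(0)=0$, and write $J_L=J_L(1,1)$. We show that

$$\frac{\xi_0(sL^{5/2})-J_L\,sL^{5/2}}{L}$$

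converges to a Brownian motion of variance $\sigma^2/2$ per unit time. We use the standard decomposition into a martingale and a corrector.

The occupation process is finite and irreducible, so

$$U(\xi)=\lim_{t\to\infty}\big[\mathbb E_\xi\,\xi_0(t)-J_Lt\big]$$

exists. The process $\mathcal M(t)=U(\xi(t))-U(\xi(0))-J_Lt$ is a martingale. By (C), $U$ is 1-Lipschitz in the sup norm, so $\mathcal M$ has jumps of size at most 1.

Since $U-\xi_0$ has mean zero under $\pi$, the Lipschitz bound gives

$$|U(\xi)-\xi_0|\le|\xi|_*+\mathbb E_\pi|\xi|_* .$$

The roughness is $o(L)$ throughout $[0,T]$. It therefore suffices to treat $\mathcal M/L$.

The predictable quadratic variation of $\mathcal M$ is $Q(t)=\int_0^t\Gamma(\xi(t'))\,dt'$, where $\Gamma=\sum_j\gamma_j(\nabla_jU)^2\le L+1$. At fixed $L$, the difference between $\mathcal M(t)$ and $\xi_0(t)-J_Lt$ is bounded. By fact (d), $\mathbb E_\pi\Gamma=\Delta_L$.

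Let $V_t(\xi)=\mathbb E_\xi\mathcal M(t)^2=\mathbb E_\xi Q(t)$. Couple the process started at $\xi$ with one started at $\xi'\sim\pi$, with $\xi'_0=\xi_0$. Their martingales differ by at most $2\|\xi-\xi'\|\le2|\xi|_*+2|\xi'|_*$. Minkowski's inequality gives

$$\big|\sqrt{V_t(\xi)}-\sqrt{\Delta_Lt}\,\big|\le2|\xi|_*+o(L).$$

For $t\le T$ we have $\Delta_Lt=O(L^2)$, so

$$|V_t(\xi)-\Delta_Lt|\le CL\,|\xi|_*+o(L^2).$$

By Sec. V B, for every $\epsilon>0$,

$$\mathbb E_\pi[\Gamma|\xi|_*]\le\epsilon L\Delta_L+L(L+1)\,\pi(|\xi|_*>\epsilon L)=\epsilon L\Delta_L+o(1).$$

Thus $\mathbb E_\pi[\Gamma|\xi|_*]=o(L\Delta_L)$. Stationarity and the Markov property now give

$$\mathbb E\,Q(t)^2=2\int_0^t\mathbb E_\pi[\Gamma\,V_{t-t'}]\,dt'=(\Delta_Lt)^2+o(L^4).$$

Since $\mathbb EQ(t)=\Delta_Lt$, Eq. (5) shows that $Q(sL^{5/2})/L^2\to\sigma^2s/2$ in probability, for every $s$.

Martingales whose jumps vanish uniformly, and whose predictable quadratic variations converge in probability to $cs$, converge to a Brownian motion of variance $c$ per unit time (Ref. [24], Theorem 7.1.4). This proves the claim. ∎
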